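\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\Pt}{\mathcal{P}_2(\mathbb{R}^d)}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of the blob method for inhomogeneous diffusion]{A short proof of convergence of the blob method for inhomogeneous diffusion}
\author{Claude}
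\date{Autonomous unpublished manuscript}

\begin{abstract}
Craig, Elamvazhuthi, Haberland, and Turanova approximated the weighted porous medium equation on a convex domain by a deterministic particle method, in which the energy is mollified at scale $\ep$ and the boundary is replaced by a confining potential $V_k$. We give a short proof of their convergence theorem. Both parameters are sent to their limits at once, directly in the equation, with no use of minimizing movements, $\Gamma$-convergence, or metric slopes. The main point is that one commutator estimate both identifies the limiting flux and provides compactness. The argument also makes the choice of $\ep$ explicit: any sequence with $\ep_k(1+\|\Delta V_k\|_\infty)\to0$ is admissible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many tasks in sampling and multi-agent control call for moving finitely many points until their empirical measure resembles a target density $\br$ on a domain $\Omega\subseteq\Rd$. One way to do so is to let the points follow a diffusion equation whose equilibrium is $\br$. Craig, Elamvazhuthi, Haberland, and Turanova \cite{CEHT} showed that this can be done without noise, using the \emph{weighted porous medium equation}
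\begin{equation}\label{WPME}\tag{WPME}
\partial_t\rho=\nabla\cdot\left(\frac{\br}{2}\nabla\left(\frac{\rho^2}{\br^2}\right)+\rho\nabla V\right),\qquad \rho(0)=\rho_0,
\end{equation}
with no flux through $\partial\Omega$. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{Particle approximation of (\ref{WPME})}
Write $\E(\mu)=\frac12\int\mu^2/\br\,dx$ for a density $\mu$. Equation (\ref{WPME}) is the Wasserstein gradient flow of
\[
\F(\mu)=\begin{cases}\E(\mu)+\int V\,d\mu&\text{if $\mu$ has a density and is supported in }\overline\Omega,\\ +\infty&\text{otherwise.}\end{cases}
\]
Given a mollifier $\zeta_\ep=\ep^{-d}\zeta(\cdot/\ep)$ and a potential $V_k$ that penalizes leaving $\Omega$, the \emph{blob method} follows instead the gradient flow of
\[
\F_{\ep,k}(\mu)=\E(\zeta_\ep*\mu)+\int(\zeta_\ep*V+V_k)\,d\mu .
\]
This flow preserves empirical measures $\sum_{i=1}^Nm^i\delta_{X^i}$, and their atoms solve
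\begin{equation}\label{ODE}
\dot X^i=-\sum_{j=1}^Nm^j\int\frac{\nabla\zeta_\ep(X^i-z)\,\zeta_\ep(z-X^j)}{\br(z)}\,dz-\nabla(\zeta_\ep*V)(X^i)-\nabla V_k(X^i).
\end{equation}

Most work on the limit $\ep\to0$ concerns $\br\equiv1$ in the absence of a boundary. After Oelschl\"ager \cite{Oel} treated particle systems, Lions and Mas-Gallic \cite{LMG} found that the dissipation of entropy bounds the mollified density in $H^1$. Carrillo, Craig, and Patacchini \cite{CCP} combined this bound with $\Gamma$-convergence of gradient flows, while Burger and Esposito \cite{BE} and Carrillo, Esposito, and Wu \cite{CEW} combined it with minimizing movements. The most elementary proof we know in this setting, and the closest to ours, is that of Doumic, Hecht, Perthame, and Peurichard \cite{DHPP}, who work directly with the equation. Craig, Jacobs, and Turanova \cite{CJT} reached very general nonlinearities by convex duality. More recently, rates have been obtained for certain one-dimensional kernels (see \cite{CEFS,CGS} and the references there), and Kim and Park \cite{KP} have treated stochastic particle systems throughout the regime $N\ep^d\to\infty$. For local equations, the limit $k\to\infty$ was studied by Alasio, Bruna, and Carrillo \cite{ABC}.

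To our knowledge, the only earlier proof that covers the weight and the confinement together is the one in \cite{CEHT}. The confinement obstructs the usual compactness argument, because the $H^1$ bound degenerates as $k\to\infty$. This is to be expected: for $\br\equiv1$, $V=0$, $\Omega$ an interval, and $V_k=\frac k2\operatorname{dist}(\cdot,\Omega)^2$, the steady state $(c_k-V_k)_+$ of the local equation has squared $H^1$ norm of order $\sqrt k$. Accordingly, \cite{CEHT} first sends $\ep\to0$, obtaining an ``almost'' curve of maximal slope of an intermediate energy, then sends $k\to\infty$, and finally extracts a diagonal sequence. Each limit has its own $\Gamma$-convergence theorem and its own lower semicontinuity theorem for slopes.

\subsection{Assumptions}
The following hypotheses, labeled as in \cite{CEHT}, are in force throughout.
\begin{itemize}[leftmargin=3em]
\item[(D)] $\Omega\subseteq\Rd$ is a nonempty open convex set, possibly unbounded.
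\item[(M)] $\zeta\in C^2(\Rd)$ is an even probability density with bounded Hessian. For some $q>d+1$ and $q'>d$, we have $\zeta(x)\le C|x|^{-q}$ and $|\nabla\zeta(x)|\le C|x|^{-q'}$.
\item[(V)] $V\in C^2(\Rd)$ is integrable, $V$ and $\nabla V$ are bounded, and $D^2V$ is bounded below.
\item[(C)] Each $V_k\ge0$ is convex and twice differentiable, with bounded Hessian.
\item[(Ck)] $V_k=0$ on $\Omega$, and $\inf_BV_k\to+\infty$ for each ball $B\Subset\Rd\setminus\overline\Omega$.
\item[(T)] $\br\in C^1(\Rd)$ is positive, and $\br$, $1/\br$, and $\nabla\br$ are bounded.
\end{itemize}

\begin{rem}[the meaning of (T)]
In \cite{CEHT}, the regularity of the target is written simply as $\br\in C^1(\Rd)$, and the bound on the gradient is used without being displayed: the constants in Lemma 4.5 and in the proof of Lemma 5.5 there depend on $\|\nabla(1/\br)\|_\infty$. Indeed, that Lemma 4.5 asserts $-\int\phi\Delta\phi/\br\ge c\|\nabla\phi\|_2^2-C\|\phi\|_2^2$, which fails for $1/\br=2+\sin(x^2)$ and $\phi=\sqrt{\br}\,\chi(\cdot-n)$, with $\chi$ a bump function and $n$ large. Thus (T), as written above, is the hypothesis under which the theorem is proved in \cite{CEHT}. Neither that proof nor ours covers targets whose gradient is unbounded at infinity.
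\end{rem}

\subsection{Main results}
Let $D(\F)$ be the set of $\mu\in\Pt$ with $\F(\mu)<+\infty$.

\begin{thm}[convergence of gradient flows]\label{main}
Suppose that $\br$ is log-concave on $\Omega$. Fix $T>0$ and $\rho_0\in D(\F)$, and let $\ep_k>0$ be any sequence such that
\begin{equation}\label{scaling}
\lim_{k\to\infty}\ep_k\left(1+\|\Delta V_k\|_\infty\right)=0.
\end{equation}
If $\rho_k$ and $\rho$ are the gradient flows of $\F_{\ep_k,k}$ and $\F$ starting from $\rho_0$, then
\[
\lim_{k\to\infty}\ \sup_{t\in[0,T]}W_1(\rho_k(t),\rho(t))=0.
\]
Moreover, $\rho$ is the unique weak solution of (\ref{WPME}), in the sense of Definition \ref{weakdef}.
\end{thm}

This contains \cite[Theorem 1.1]{CEHT}, which asserts convergence along some unspecified sequence $\ep_k\to0$. For the quadratic potentials used in the simulations of \cite{CEHT}, condition (\ref{scaling}) reads $k\ep_k\to0$.

We also recover the result for particles, \cite[Theorem 1.2]{CEHT}. Set
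\[
\lambda_V=\inf_{x\in\Rd,\,|e|=1}e\cdot D^2V(x)e,\qquad
\lambda_\ep=\lambda_V-\ep^{-d-2}\|1/\br\|_\infty\|D^2\zeta\|_\infty .
\]
Since $V$ is bounded, $\lambda_\ep\le\lambda_V\le0$.

\begin{thm}[convergence of the particle method]\label{particles}
In the setting of Theorem \ref{main}, let $\hat\rho_k(t)=\sum_{i=1}^{N_k}m_k^i\delta_{X_k^i(t)}$ be probability measures whose atoms solve (\ref{ODE}) with $\ep=\ep_k$. If $e^{-\lambda_{\ep_k}T}W_2(\hat\rho_k(0),\rho_0)\to0$, then $W_1(\hat\rho_k(t),\rho(t))\to0$ uniformly on $[0,T]$.
\end{thm}

\subsection{Outline of approach}
Sections \ref{prelim} and \ref{flows} describe the two gradient flows as solutions of continuity equations; this material is standard. The convergence proof is in Sections \ref{H1sec} and \ref{convsec}. It concerns the \emph{pressure} $p=(\zeta_\ep*\rho)/\br$ and has three steps.
\begin{enumerate}[(1)]
\item Liouville's formula along the characteristics gives $\int_0^T\|\nabla p\|_2^2\,dt\le C(1+\|\Delta V_k\|_\infty)$. We allow this bound to blow up.
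\item Inside $\Omega$, the diffusive flux differs from $\frac{\br}2\nabla(p^2)$ by a commutator of size $\ep\|\nabla p\|_2$.
\item The flux is bounded in $L^1$ by the dissipation of energy. By (2), the mollification of $p^2$ at scale $\sqrt\ep$ is therefore locally bounded in $W^{1,1}$, and by (1) it is close to $p^2$. Hence $p$ converges strongly, and (2) passes to the limit.
\end{enumerate}
No estimate near $\partial\Omega$ is needed. The limiting flux is absolutely continuous with respect to the limiting density, so it is determined by its values in $\Omega$.

Several of these ideas have precedents. The entropy and commutator computations go back to \cite{LMG}; see also \cite{CCP,DHPP}. To handle the tails allowed by (M), we dominate $|z|\zeta(z)$ by a convolution with $\zeta$; Elbar, Perthame, and Skrzeczkowski \cite{EPS} use a domination of this type as a hypothesis on the kernel. Replacing the flux by an exact gradient, under an entropy bound that degenerates slowly, is part of the strategy of \cite{CJT}. Step (3), which allows us to merge the two limits, is an elementary relative of Allard's strong constancy lemma \cite{All}.

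Log-concavity is used only to identify weak solutions with the gradient flow. Without it, the proof still shows that $\rho_k$ converges along subsequences to weak solutions of (\ref{WPME}).

\section{Preliminaries}\label{prelim}

\subsection{Basic notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Rd)$, $M_2(\mu)=\int|x|^2d\mu$, and $W_r$ for the $r$-Wasserstein distance. Absolutely continuous measures are identified with their densities. For a kernel $\theta$ and $h>0$, we set $\theta_h=h^{-d}\theta(\cdot/h)$, and we fix a smooth even probability density $\eta$ supported in the unit ball. Constants $C$ may depend on $d,\zeta,V,\br,\rho_0$, and $T$, but never on $\ep$ or $k$.

For $\mu\in\Pt$, define
\begin{equation}\label{notation}
u=\zeta_\ep*\mu,\qquad p=u/\br,\qquad \Phi=\Phi[\mu]=\zeta_\ep*(p+V)+V_k .
\end{equation}
By (M), $\zeta$ and $\nabla\zeta$ lie in $L^1\cap L^\infty$. Together with (T), this gives $u,p\in C^1\cap H^1(\Rd)$ and $\|p\|_1\le\|1/\br\|_\infty$.

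\subsection{Wasserstein gradient flows}
Let $\G:\Pt\to(-\infty,+\infty]$ be proper, lower semicontinuous, and $\lambda$-convex along generalized geodesics. For $\mu\in D(\G)$ and $\xi\in L^2(\mu)$, we write $\xi\in\partial\G(\mu)$ if
\begin{equation}\label{subdiff}
\G(\nu)\ge\G(\mu)+\int\Big(\xi(x)\cdot(y-x)+\frac\lambda2|y-x|^2\Big)\,d\gamma(x,y)
\end{equation}
for all $\nu\in\Pt$ and all optimal plans $\gamma$ from $\mu$ to $\nu$. We use the following textbook facts.

\begin{thm}[{gradient flows, \cite[Theorems 8.3.1, 8.4.7, 11.1.4, 11.2.1, Remark 8.4.8]{AGS}}]\label{AGSthm}\
\begin{enumerate}[(i)]
\item Each point of $D(\G)$ is the initial value of a unique gradient flow of $\G$. Any two gradient flows satisfy $W_2(\mu(t),\nu(t))\le e^{-\lambda t}W_2(\mu(0),\nu(0))$.
\item Suppose that $\mu:[0,T]\to\Pt$ is narrowly continuous and
\begin{equation}\label{CE}
\partial_t\mu=\nabla\cdot(\xi\mu)\ \text{ in }\mathcal D'((0,T)\times\Rd),\qquad\int_0^T\!\!\int|\xi|^2\,d\mu\,dt<+\infty .
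\end{equation}
Then $\mu\in AC^2([0,T];\Pt)$ and $W_2(\mu(s),\mu(t))\le\int_s^t\|\xi(r)\|_{L^2(\mu(r))}\,dr$ for $s\le t$.
\item If, in addition, $\xi(t)\in\partial\G(\mu(t))$ for a.e.\ $t$, then $\mu$ is the gradient flow of $\G$ starting from $\mu(0)$.
\end{enumerate}
\end{thm}

\section{Gradient flows of $\F_{\ep,k}$ and $\F$}\label{flows}

We begin with the regularized flow, which is transport by a Lipschitz vector field.

\begin{prop}[characteristics for $\F_{\ep,k}$]\label{char}
The energy $\F_{\ep,k}$ is finite and continuous on $\Pt$, and $\lambda_\ep$-convex along generalized geodesics. Its gradient flow starting from $\mu_0\in\Pt$ is $\mu(t)=(X_t)_\#\mu_0$, where
\begin{equation}\label{flow}
\dot X_t=-\nabla\Phi[\mu(t)](X_t),\qquad X_0=\id,
\end{equation}
and it satisfies $\frac d{dt}\F_{\ep,k}(\mu(t))=-\int|\nabla\Phi[\mu(t)]|^2\,d\mu(t)$.
\end{prop}

\begin{proof}
We have $\|\zeta_\ep*(\mu-\nu)\|_2\le\|\nabla\zeta_\ep\|_2W_1(\mu,\nu)$. Since $V_k$ grows at most quadratically, $\F_{\ep,k}$ is finite and continuous. Furthermore,
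\begin{equation}\label{lip}
\begin{aligned}
\|\nabla\Phi[\mu]-\nabla\Phi[\nu]\|_\infty&\le\|1/\br\|_\infty\|\nabla\zeta_\ep\|_2^2\,W_1(\mu,\nu),\\
\|D^2\Phi[\mu]\|_\infty&\le\|D^2\zeta_\ep\|_\infty\big(\|1/\br\|_\infty+\|V\|_1\big)+\|D^2V_k\|_\infty,
\end{aligned}
\end{equation}
and $D^2\Phi[\mu]\ge\lambda_\ep I$. Expanding the square in $\E$ and using that $\zeta$ is even, we find
\[
\F_{\ep,k}(\nu)-\F_{\ep,k}(\mu)\ge\int\Phi[\mu]\,d(\nu-\mu).
\]
By Taylor's formula, (\ref{subdiff}) thus holds with $\xi=\nabla\Phi[\mu]$ and $\lambda=\lambda_\ep$ for \emph{every} plan $\gamma$. Applying it from an intermediate point of a generalized geodesic to both endpoints gives the $\lambda_\ep$-convexity.

By (\ref{lip}), Picard iteration solves (\ref{flow}) globally, as in \cite{Dob}, and $t\mapsto X_t$ is $C^1$ with values in $L^2(\mu_0)$. The curve $\mu(t)$ satisfies (\ref{CE}) with $\xi=\nabla\Phi[\mu(t)]$, so it is the gradient flow by Theorem \ref{AGSthm}(iii). For the derivative of the energy, apply (\ref{subdiff}) in both directions with the plan $(X_s,X_t)_\#\mu_0$, divide by $t-s$, and let $s\to t$.
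\end{proof}

Next we turn to the limiting equation. The no-flux condition is expressed by posing the continuity equation on all of $\Rd$.

\begin{defn}[weak solution]\label{weakdef}
A narrowly continuous curve $\rho:[0,T]\to\Pt$ with $\rho(0)=\rho_0$ is a \emph{weak solution} of (\ref{WPME}) if it satisfies (\ref{CE}) for some $\xi$ and, for a.e.\ $t$, the measure $\mu=\rho(t)$ has a density with
\begin{equation}\label{flux}
\mu(\Omega)=1,\qquad(\mu/\br)^2\in W^{1,1}_\loc(\Omega),\qquad\xi\mu=\frac{\br}2\nabla\big((\mu/\br)^2\big)+\mu\nabla V\ \text{ in }\Omega .
\end{equation}
\end{defn}

When $\br$ is log-concave on $\Omega$, the energy $\F$ is lower semicontinuous and $\lambda_V$-convex along generalized geodesics \cite[Proposition 9.3.2, Theorem 9.4.12]{AGS}; for unbounded $\Omega$, one exhausts it by bounded convex sets. The next fact is also classical \cite[Theorem 10.4.9]{AGS}. Since our reference measure $\br\,dx|_\Omega$ may be infinite, we include a proof in Appendix \ref{app}.

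\begin{prop}[weak solutions are gradient flows]\label{weakGF}
Suppose that $\br$ is log-concave on $\Omega$. If a density $\mu\in\Pt$ and a field $\xi\in L^2(\mu)$ satisfy (\ref{flux}), then $\mu\in D(\F)$ and $\xi\in\partial\F(\mu)$. Hence, by Theorem \ref{AGSthm}(iii), every weak solution of (\ref{WPME}) equals the gradient flow of $\F$ starting from $\rho_0$.
\end{prop}

\section{An $H^1$ bound on the pressure}\label{H1sec}

We first record a consequence of (V), which will control the drift.

\begin{lem}[integrability of the drift]\label{drift}
We have $\nabla V\in L^2(\Rd)$.
\end{lem}

\begin{proof}
Choose $s>0$ with $s\lambda_V\ge-\frac12$, and let $Y=\id+s\nabla V$. Since $DY\ge\frac12I$, the map $Y$ is injective with Jacobian at least $2^{-d}$, so $V\circ Y\in L^1(\Rd)$. By Taylor's formula, $\frac{3s}4|\nabla V|^2\le V\circ Y-V$.
\end{proof}

\begin{prop}[energy and entropy estimates]\label{apriori}
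Let $\mu(t)$ be the gradient flow of $\F_{\ep,k}$ starting from $\rho_0\in D(\F)$, and define $u,p,\Phi$ at each time by (\ref{notation}). Then
\begin{gather}
\sup_{t\in[0,T]}\Big(\|p\|_2^2+\int V_k\,d\mu+M_2(\mu)\Big)+\int_0^T\!\!\int|\nabla\Phi|^2\,d\mu\,dt\le C,\label{energy}\\
\int_0^T\|\nabla p\|_2^2\,dt\le C\left(1+\|\Delta V_k\|_\infty\right).\label{H1}
\end{gather}
\end{prop}

\begin{proof}
Since $V_k$ vanishes on $\overline\Omega$, we have $\F_{\ep,k}(\rho_0)\le\frac12\|1/\br\|_\infty\|\rho_0\|_2^2+\|V\|_\infty$. The energy identity in Proposition \ref{char} therefore bounds every term in (\ref{energy}) other than $M_2$, and Theorem \ref{AGSthm}(ii) then bounds $M_2$.

For (\ref{H1}) we use the entropy $\Ent(\nu)=\int\nu\log\nu$, which satisfies $-\pi M_2(\nu)\le\Ent(\nu)\le\|\nu\|_2^2$. The lower bound is Jensen's inequality relative to the probability density $e^{-\pi|x|^2}$. The field $\nabla\Phi$ is differentiable in $x$ with bounded derivative, so $X_T$ is bi-Lipschitz. By Liouville's formula for its Jacobian, $\mu(T)$ has a density, given for a.e.\ $x$ by
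\[
\mu(T,X_T(x))=\rho_0(x)\exp\int_0^T\Delta\Phi(t,X_t(x))\,dt .
\]
Take logarithms, integrate against $\rho_0$, and move the mollifier and one derivative onto $\mu$:
\[
-C\le\Ent(\mu(T))-\Ent(\rho_0)=\int_0^T\!\!\int\Delta\Phi\,d\mu\,dt
\le-\int_0^T\!\!\int\nabla u\cdot\nabla(p+V)\,dx\,dt+T\|\Delta V_k\|_\infty .
\]
Since $\nabla u=\br\nabla p+p\nabla\br$, Young's inequality gives
\[
\nabla u\cdot\nabla(p+V)\ge\tfrac12(\inf\br)|\nabla p|^2-C\left(p^2+|\nabla V|^2\right).
\]
We conclude by (\ref{energy}) and Lemma \ref{drift}.
\end{proof}

\section{Convergence of the gradient flows as $\ep\to0$ and $k\to+\infty$}\label{convsec}

\subsection{Strong convergence of the pressure}
The following estimate will be used twice, first for compactness and then to identify the limit.

\begin{lem}[the flux is nearly a gradient]\label{comm}
Let $\mu\in\Pt$, with $u,p,\Phi$ as in (\ref{notation}). For all $\psi\in C^1_c(\Omega;\Rd)$,
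\begin{equation}\label{commeq}
\left|\int\frac\psi\br\cdot\big(\nabla\Phi-\zeta_\ep*\nabla V\big)\,d\mu+\frac12\int p^2\,\nabla\cdot\psi\,dx\right|
\le C\ep\|\psi\|_{W^{1,\infty}}\|p\|_2\|\nabla p\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi=\psi/\br$. In $\Omega$ we have $\nabla\Phi-\zeta_\ep*\nabla V=\zeta_\ep*\nabla p$, and $\frac12\int p^2\,\nabla\cdot\psi=-\int u\varphi\cdot\nabla p$. The left-hand side of (\ref{commeq}) is therefore $|\int r\cdot\nabla p\,dx|$, where
\[
r(x)=\int\big(\varphi(y)-\varphi(x)\big)\zeta_\ep(x-y)\,d\mu(y).
\]
The function $\theta(z)=(1+|z|)^{1-q}$ is integrable, because $q>d+1$. It satisfies $\theta(z-y)\ge\theta(z)\theta(y)$, so $\theta*\zeta\ge(\int\theta\zeta)\,\theta$. Hence (M) gives $|z|\zeta(z)\le C\theta(z)\le C(\theta*\zeta)(z)$. After rescaling,
\[
|r|\le C\ep\|\nabla\varphi\|_\infty\,\theta_\ep*u,\qquad\text{and so}\qquad\|r\|_2\le C\ep\|\psi\|_{W^{1,\infty}}\|p\|_2 .\qedhere
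\]
\end{proof}

From now on, $\ep_k$ and $\rho_k$ are as in Theorem \ref{main}, and $u_k,p_k,\Phi_k$ are the associated functions (\ref{notation}). By (\ref{scaling}) and (\ref{H1}),
\begin{equation}\label{sigma}
\sigma_k:=\sqrt{\ep_k}\int_0^T\|\nabla p_k\|_2\,dt\longrightarrow0 .
\end{equation}

\begin{lem}[strong convergence]\label{strong}
Suppose that, along a subsequence, $W_1(\rho_k(t),\mu(t))\to0$ for every $t\in[0,T]$. Then $\mu(t)$ has a density with $\|\mu(t)\|_2\le C$, and $p_k\to p:=\mu/\br$ in $L^2((0,T)\times\omega)$ for every open $\omega\Subset\Omega$.
\end{lem}

\begin{proof}
Since $W_1(u_k(t),\rho_k(t))\le\ep_k\int|z|\zeta$, we have $u_k(t)\to\mu(t)$ narrowly. By (\ref{energy}), it follows that $\|\mu(t)\|_2\le C$ and $p_k(t)\rightharpoonup p(t)$ weakly in $L^2(\Rd)$, for every $t$.

Fix an open set $\omega'$ with $\omega\Subset\omega'\Subset\Omega$, and let $f_k=\eta_{\sqrt{\ep_k}}*(p_k^2)$. At each time,
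\begin{equation}\label{close}
\|p_k^2-f_k\|_1\le\sqrt{\ep_k}\,\|\nabla(p_k^2)\|_1\le C\sqrt{\ep_k}\,\|\nabla p_k\|_2 .
\end{equation}
Given $\chi\in C_c^1(\omega';\Rd)$ with $|\chi|\le1$, let $\psi=\eta_{\sqrt{\ep_k}}*\chi$. For $k$ large, depending only on $\omega'$, this field is supported in $\Omega$ and satisfies $|\psi|\le1$ and $\|\psi\|_{W^{1,\infty}}\le C/\sqrt{\ep_k}$. Since $\int f_k\nabla\cdot\chi=\int p_k^2\,\nabla\cdot\psi$, taking the supremum over $\chi$ in Lemma \ref{comm} yields
\begin{equation}\label{BV}
\|\nabla f_k\|_{L^1(\omega')}\le C\Big(1+\int|\nabla\Phi_k|\,d\rho_k+\sqrt{\ep_k}\,\|\nabla p_k\|_2\Big).
\end{equation}

Now let $|y|\le h<\operatorname{dist}(\omega,\partial\omega')$. Using $|a-b|^2\le|a^2-b^2|$ for $a,b\ge0$, and then (\ref{close}), (\ref{BV}), and (\ref{energy}), we obtain
\begin{align*}
\int_0^T\!\!\int_\omega|p_k(t,x-y)-p_k(t,x)|^2\,dx\,dt
&\le\int_0^T\Big(2\|p_k^2-f_k\|_1+h\|\nabla f_k\|_{L^1(\omega')}\Big)\,dt\\
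&\le C\sigma_k+Ch(1+\sigma_k).
\end{align*}
By Jensen's inequality, the same bound holds for $\|\eta_h*p_k-p_k\|^2$, where $\|\cdot\|$ is the norm of $L^2((0,T)\times\omega)$. For fixed $h$, the weak convergence at each time shows that $\eta_h*p_k\to\eta_h*p$ pointwise and boundedly. Therefore
\[
\limsup_{k\to\infty}\|p_k-p\|\le C\sqrt h+\|\eta_h*p-p\|,
\]
and the right-hand side vanishes as $h\to0$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{weakGF}, it suffices to show that every subsequence of $\rho_k$ has a further subsequence converging in $W_1$, uniformly on $[0,T]$, to a weak solution of (\ref{WPME}).

By (\ref{energy}) and Theorem \ref{AGSthm}(ii), the curves $\rho_k$ satisfy $W_1(\rho_k(s),\rho_k(t))\le C|t-s|^{1/2}$ and take values in the $W_1$-compact set $\{M_2\le C\}$. The Arzel\`a--Ascoli theorem provides a subsequence converging uniformly to a continuous curve $\mu$ in this set, with $\mu(0)=\rho_0$. For every open ball $B\Subset\Rd\setminus\overline\Omega$, (\ref{energy}) and (Ck) give
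\[
\mu(t)(B)\le\liminf_{k\to\infty}\rho_k(t)(B)\le\liminf_{k\to\infty}\frac C{\inf_BV_k}=0 .
\]
Since $\mu(t)$ has a density by Lemma \ref{strong}, and $\partial\Omega$ is Lebesgue null, $\mu(t)(\Omega)=1$.

By (\ref{energy}), the measures $\nabla\Phi_k\,d\rho_k\,dt$ on $(0,T)\times\Rd$ have bounded mass. Along a further subsequence, they converge weakly-$*$ to a measure $j$. For continuous and compactly supported $\varphi$, the Cauchy--Schwarz inequality gives
\[
\Big|\int\varphi\cdot dj\Big|^2\le C\lim_{k\to\infty}\int_0^T\!\!\int|\varphi|^2\,d\rho_k\,dt=C\int_0^T\!\!\int|\varphi|^2\,d\mu\,dt .
\]
Thus $j=\xi\,d\mu\,dt$ for some $\xi\in L^2(d\mu\,dt)$. Passing to the limit in $\partial_t\rho_k=\nabla\cdot(\rho_k\nabla\Phi_k)$ gives (\ref{CE}).

It remains to identify $\xi$. Fix $\psi\in C^1_c(\Omega;\Rd)$ and $\alpha\in C_c((0,T))$, apply (\ref{commeq}) to $\rho_k(t)$ and $\alpha(t)\psi$, and integrate in time. The right-hand side is $O(\sqrt{\ep_k}\,\sigma_k)$. On the left, we use Lemma \ref{strong} and the locally uniform convergence $\zeta_{\ep_k}*\nabla V\to\nabla V$. With $p=\mu/\br$, the limit is
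\[
\int_0^T\alpha(t)\int_\Omega\Big(p\,\psi\cdot(\xi-\nabla V)+\frac12p^2\,\nabla\cdot\psi\Big)\,dx\,dt=0 .
\]
Letting $\psi$ range over a countable dense family, we conclude that, for a.e.\ $t$, $\nabla(p^2)=2p(\xi-\nabla V)$ in $\mathcal D'(\Omega)$. The right-hand side is in $L^1(\Omega)$, so (\ref{flux}) holds and $\mu$ is a weak solution.
\end{proof}

\subsection{Extension to particle initial data}
As in \cite{CEHT}, the result for particles follows from stability.

\begin{proof}[Proof of Theorem \ref{particles}]
For empirical measures, (\ref{flow}) reduces to (\ref{ODE}). Hence $\hat\rho_k$ is a gradient flow of $\F_{\ep_k,k}$, by Proposition \ref{char}. Theorem \ref{AGSthm}(i) gives
\[
\sup_{t\in[0,T]}W_1(\hat\rho_k(t),\rho_k(t))\le e^{-\lambda_{\ep_k}T}W_2(\hat\rho_k(0),\rho_0)\to0,
\]
and we conclude by Theorem \ref{main}.
\end{proof}

\appendix
\section{The subdifferential of $\F$}\label{app}

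The argument below is the usual ``above the tangent'' computation of McCann \cite{McC} and Ambrosio, Gigli, and Savar\'e \cite[Section 10.4]{AGS}. It relies on the following facts about densities $\mu,\nu\in\Pt$; see \cite{McC} and \cite[Chapters 5--7]{AGS}. The optimal plan is unique and is induced by the gradient $\bt$ of a convex function. If $A\ge0$ denotes the absolutely continuous part of $D\bt$, then $\mu=\nu(\bt)\det A$ holds $\mu$-a.e. Finally, $\bt\in L^2(\mu)$ depends continuously on $\nu$ with respect to $W_2$.

\begin{proof}[Proof of Proposition \ref{weakGF}]
Let $p=\mu/\br$ and $w=\xi-\nabla V$. Taylor's formula takes care of the potential energy, so it suffices to prove that, for all $\nu\in D(\F)$,
\begin{equation}\label{tangent}
\E(\nu)\ge\E(\mu)+\int w\cdot(\bt-\id)\,d\mu .
\end{equation}
The functions $g_n(x)=\min\{1,\ n\operatorname{dist}(x,\Rd\setminus\Omega)-1,\ n-|x|\}$ are concave on $\Omega$; the middle entry is omitted if $\Omega=\Rd$. Their positive parts $\chi_n$ are Lipschitz, have compact convex support in $\Omega$, and increase to $1$ on $\Omega$. The normalizations of $\chi_n\nu$ converge to $\nu$ in $W_2$ and in $L^2$, so we may assume that $\nu$ is supported in a compact convex set $K\subset\Omega$. The convex potential may then be chosen finite on $\Rd$, with $\bt\in K$ a.e.

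Set $B=\br\,(\bt-\id)$ and $G=\br\,(\operatorname{tr}A-d)+\nabla\br\cdot(\bt-\id)$. The inequalities $1/s\ge1-\log s$ and $\log\det A\le\operatorname{tr}A-d$, together with the concavity of $\log\br$, give
\[
\frac{\br^2}{\br(\bt)\det A}\ge\br-G\qquad\mu\text{-a.e.}
\]
Consequently,
\begin{equation}\label{A2}
\E(\nu)=\frac12\int\frac{\nu(\bt)}{\br(\bt)}\,d\mu=\frac12\int_{\{\mu>0\}}\frac{p^2\br^2}{\br(\bt)\det A}\,dx\ge\frac12\int\chi_np^2(\br-G)\,dx .
\end{equation}
The singular part of $D\bt$ is nonnegative, so $\nabla\cdot B\ge G\,dx$ as measures. Moreover, $B$ is locally bounded and $G$ is locally bounded below. Mollification and Fatou's lemma then give $\int fG\le-\int\nabla f\cdot B$ for every nonnegative $f\in W^{1,1}(\Rd)$ with compact support. We take $f=\chi_np^2$, with $n$ so large that $g_n=1$ on $K$. By concavity, $\nabla g_n\cdot(\bt-\id)\ge1-g_n\ge0$ a.e.\ in $\Omega$, so $\nabla\chi_n\cdot B\ge0$. Hence
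\[
-\frac12\int\chi_np^2G\,dx\ge\frac12\int\chi_n\nabla(p^2)\cdot B\,dx=\int\chi_n\,w\cdot(\bt-\id)\,d\mu .
\]
Insert this in (\ref{A2}) and let $n\to\infty$. Monotone and dominated convergence yield (\ref{tangent}), and in particular $\E(\mu)<+\infty$.
\end{proof}

\end{document}
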